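\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cont}{\mathrm{Cont}}

\title{On the Nielsen realization problem for tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Nielsen realization fails for contact mapping class groups of tight hyperbolic 3--manifolds, and that it fails for every nontrivial finite group. For the extremal tight contact structure on a hyperbolic surface bundle, we determine which finite groups of symmetries of the cooriented fibration can be realized by contactomorphisms.
\end{abstract}

\section{Introduction}

The Nielsen realization problem asks whether a finite group of mapping classes is induced by a finite group of transformations. For surfaces the answer is yes, by Kerckhoff \cite{K}. For closed hyperbolic 3--manifolds it is again yes, by Mostow rigidity and the theorem of Gabai, Meyerhoff and Thurston \cite{GMT}. The smooth problem in dimension three is surveyed in \cite{B}, and Tshishiku and Zou \cite{TZ} have recently treated a version for nonpositively curved metrics.

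The same problem makes sense for the group $\Cont(M,\xi)$ of contactomorphisms of a contact 3--manifold: is every finite subgroup of $\pi_0\Cont(M,\xi)$ the isomorphic image of a finite subgroup of $\Cont(M,\xi)$? Giroux and Massot \cite{GM} found contactomorphisms of circle bundles which are smoothly isotopic to the identity and have finite order greater than one in $\pi_0\Cont$, but these are deck transformations and so are realized. By Etnyre and Honda \cite{EH}, one of the free actions of the binary icosahedral group on $S^3$ preserves no positive tight contact structure, but the mapping classes involved there are trivial. To our knowledge, no counterexample was known.

In this paper we give a negative answer, in a setting where the smooth problem presents no difficulty. Honda, Kazez and Mati\'c \cite{HKM1} proved that a hyperbolic surface bundle carries a distinguished tight contact structure, which is obtained by perturbing the fibration. We show that every finite group of symmetries of the cooriented fibration lifts to the contact mapping class group of this structure. We then show that it can be realized precisely when the quotient of the fiber has positive genus. For instance, the hyperelliptic involution of any hyperbolic genus two bundle gives a contact mapping class of order two which contains no involution. The obstruction cannot be seen in the homotopy class of the plane field, since the tangent field of the fibration is invariant.

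The role of the sphere is suggested by the theorem of Eliashberg and Thurston \cite{ET} that the foliation of $S^2\times S^1$ by spheres is not a limit of contact structures. That theorem only concerns plane fields close to the foliation, whereas we have to exclude invariant contact structures anywhere in an isotopy class. For this we use Giroux's convex surfaces \cite{G} and Honda's bypasses \cite{H1} in the quotient orbifold. Our Lemma \ref{exits} is a form of the bypass rotation of \cite{HKM2}, and Proposition \ref{noreturn} is modeled on the analysis of extremal contact structures on $\Sigma\times I$ in \cite{HKM1}.

\section{Statements of results}

Contact structures are positive and cooriented, and $\Cont(M,\xi)$ is the group of contactomorphisms which preserve the coorientation. A finite subgroup of $\pi_0\Cont(M,\xi)$ is \emph{realized} if some subgroup of $\Cont(M,\xi)$ maps isomorphically onto it.

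\subsection{Surface bundles}

Let $\pi\colon M\to\R/\Z$ be a closed oriented hyperbolic 3--manifold fibering over the circle, with connected fiber $\Sigma$ of genus $g\geq 2$ and pseudo-Anosov monodromy $\phi$. We orient $\Sigma$ so that $dt$ followed by the orientation of $\Sigma$ orients $M$. Let $\xi$ be the tight contact structure on $M$ with $\langle e(\xi),\Sigma\rangle=2-2g$. It is unique up to isotopy, universally tight and weakly fillable (Theorem \ref{hkm}).

Let $G$ be a finite group of orientation-preserving diffeomorphisms of $M$ which covers a group of rotations of $\R/\Z$. Write $G_0\subset G$ for the subgroup which preserves every fiber.

\begin{thm}\label{main}
With this notation:
\begin{enumerate}
\item There is an injective homomorphism $\rho\colon G\to\pi_0\Cont(M,\xi)$ such that $\rho(\gamma)$ is smoothly isotopic to $\gamma$ for all $\gamma\in G$.
\item If $\Sigma/G_0$ has positive genus, then $\rho$ can be chosen so that $\rho(G)$ is realized.
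\item If $\Sigma/G_0$ has genus zero, then $\rho(G)$ is not realized, for any choice of $\rho$.
\end{enumerate}
\end{thm}

Part (3) is a consequence of the following nonexistence theorem.

\begin{thm}\label{none}
Let $H$ be a finite group of orientation-preserving diffeomorphisms of $M$ which preserves every fiber, and assume $\Sigma/H$ has genus zero. Then no tight contact structure $\eta$ on $M$ with $\langle e(\eta),\Sigma\rangle=\pm(2g-2)$ is $H$--invariant.
\end{thm}

\subsection{Counterexamples}

\begin{cor}\label{two}
If $g=2$, then $\pi_0\Cont(M,\xi)$ has an element of order two which contains no contactomorphism of finite order.
\end{cor}

\begin{cor}\label{all}
For every nontrivial finite group $G$ there is a closed hyperbolic 3--manifold $M$, a universally tight contact structure $\xi$ on $M$, and a subgroup of $\pi_0\Cont(M,\xi)$ isomorphic to $G$ which is not realized. This subgroup injects into the smooth mapping class group, and its image there is realized by diffeomorphisms preserving a plane field homotopic to $\xi$.
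\end{cor}

\subsection{Strategy of proof}

In Section \ref{lift} we perturb the fibration using a fiberwise harmonic 1--form which rotates quickly as we go around the base. The possible choices form a simply connected $G$--space. Simple connectivity gives $\rho$, and the space has a fixed point when $\Sigma/G_0$ has positive genus.

In Section \ref{inv} we suppose that $\eta$ is invariant and work in the quotient of the infinite cyclic cover. There the negative region of a convex fiber has Euler characteristic zero. The pseudo-Anosov property supplies an infinite sequence of bypasses, each of which moves a component of this region. Universal tightness prevents a component from reversing its direction of motion. On a sphere with finitely many cone points, it can move in one direction only finitely many times.

\section{Preliminaries}

\subsection{Convex surfaces and bypasses}

We refer to \cite{G,H1} for convex surfaces, the Flexibility Theorem and Legendrian realization. The dividing set $\Gamma$ of a convex surface $S$ cuts it into regions $R_+$ and $R_-$. If $S$ is closed, then $\Gamma\neq\emptyset$ and $\langle e,S\rangle=\chi(R_+)-\chi(R_-)$. If $S$ is not a sphere and the contact structure is tight, then no component of $\Gamma$ bounds a disk in $S$.

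An \emph{attaching arc} is an embedded arc which meets $\Gamma$ transversely at its two endpoints and at one \emph{middle point}. It consists of a \emph{negative segment} in $R_-$ and a \emph{positive segment} in $R_+$. We orient it so that the negative segment comes first, and we say that it \emph{passes through} the dividing curve containing its middle point. Whether there is a bypass along it, on a given side of $S$, depends only on its isotopy class among attaching arcs. This is unaffected by an isotopy of $S$ through convex surfaces.

We call the two sides of $S$ \emph{above} and \emph{below}, and use the following standard facts from \cite{H1,H2,HKM1}.

\begin{itemize}
\item[(B1)] \emph{Attachment.} Pushing $S$ across a bypass changes $R_-$ as follows. Cut $R_-$ along the negative segment. Then join one of the two new ends to the terminal point of the arc by a band along the positive segment. Which end is used, relative to the oriented arc, depends only on the side of the bypass. We call the end used by a bypass from below the \emph{left} end. The layer between the old and new surfaces is vertically invariant away from the arc.

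\item[(B2)] \emph{Reversal.} The new surface has a bypass on the opposite side which restores $\Gamma$. Its arc, the \emph{dual arc}, crosses first the band and then the cut.

\item[(B3)] \emph{Right-to-Life Principle.} Suppose the negative segment cuts off from $R_-$ a disk which misses the terminal point, and that the move (B1) for a given side attaches the band to this disk. Then a bypass along the arc exists on that side, in an invariant neighborhood of $S$.

\item[(B4)] Two bypasses along the same arc, on opposite sides of $S$, give an overtwisted disk.

\item[(B5)] \emph{Imbalance Principle.} Suppose an annulus in a tight contact manifold has Legendrian boundary, with twisting numbers $t_0<t_1\leq 0$. Then, after perturbation, it contains a bypass along the boundary component with twisting number $t_0$.
\end{itemize}

\subsection{The extremal contact structure}

\begin{thm}[Honda--Kazez--Mati\'c \cite{HKM1}]\label{hkm}
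Up to isotopy, $M$ has exactly one tight contact structure with $\langle e,\Sigma\rangle=2-2g$. It is universally tight and weakly symplectically fillable. Every contact structure sufficiently $C^0$--close to the cooriented tangent field of the fibration is isotopic to it.
\end{thm}

\subsection{Finite group actions}

A smooth action of a finite group on a closed hyperbolic 3--manifold preserves a hyperbolic metric \cite{DL}. Homotopic isometries are equal, so a diffeomorphism of finite order which is homotopic to the identity is the identity.

\begin{lemma}\label{conj}
Suppose two smooth actions of a finite group on $M$ are homotopic element by element. Then they are conjugate by a diffeomorphism homotopic to the identity.
\end{lemma}

\begin{proof}
Choose an invariant hyperbolic metric for each action. By Mostow rigidity there is an isometry between the two metrics which is homotopic to the identity. After conjugating by it, corresponding elements are homotopic isometries of the same metric.
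\end{proof}

\section{Lifting the action}\label{lift}

\subsection{A family of contact structures}

Fix a $G$--invariant Riemannian metric on $M$. Let $\theta=\pi^*dt$, and let $\partial$ be the vector field normal to the fibers $\Sigma_t$ with $\theta(\partial)=1$. We regard a family of forms on the fibers as a form on $M$ which is annihilated by $\partial$. For such a 1--form $\beta$ we have
\[
d\beta=d_\Sigma\beta+\theta\wedge\dot\beta,\qquad \dot\beta=\mathcal{L}_\partial\beta .
\]

Let $E\to\R/\Z$ be the bundle with fiber $H^1(\Sigma_t;\R)$. It has a flat connection $\nabla$ and an intersection pairing $\langle a,b\rangle=\int a\wedge b$. Identifying classes with harmonic forms, we obtain a complex structure $J=-*$ with $\langle Ja,a\rangle=|a|^2$. The group $G$ preserves all of this structure.

Let $\mathcal{S}$ be the space of smooth unit sections of $E$. A Hermitian bundle over the circle is trivial, so $\mathcal{S}$ is homotopy equivalent to the free loop space of $S^{2g-1}$. Since $g\geq 2$, this sphere is 2--connected, and hence $\mathcal{S}$ is connected and simply connected.

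\begin{prop}\label{family}
Let $K\subset\mathcal{S}$ be compact and $G$--invariant. There is a continuous family of contact structures $\xi_u$, $u\in K$, all isotopic to $\xi$, such that $\gamma_*\xi_u=\xi_{\gamma u}$ for all $\gamma\in G$.
\end{prop}

\begin{proof}
Let $N$ be a multiple of $|G|$, and for $u\in K$ put
\[
v(t)=\cos(2\pi Nt)\,u(t)+\sin(2\pi Nt)\,Ju(t).
\]
The map $u\mapsto v$ is $G$--equivariant, and $\langle\nabla v,v\rangle=2\pi N+O(1)$ uniformly on $K$. Fix $N$ so large that this quantity is positive.

Let $\beta$ be the fiberwise harmonic representative of $v$. Then $\dot\beta$ is fiberwise closed and represents $\nabla v$. Write $dA$ for the fiberwise area form, and set
\[
f(t)=\frac{\langle\nabla v,v\rangle}{\mathrm{Area}(\Sigma_t)}>0 .
\]
The 2--form $f\,dA+\beta\wedge\dot\beta$ has integral zero on each fiber. Let $\lambda$ be its fiberwise coexact primitive, and define
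\[
\alpha_u=\theta+\varepsilon\beta+\varepsilon^2\lambda .
\]
Since $d_\Sigma\beta=0$,
\[
\alpha_u\wedge d\alpha_u
=\varepsilon^2\,\theta\wedge(d_\Sigma\lambda-\beta\wedge\dot\beta)+O(\varepsilon^3)
=\varepsilon^2 f\,\theta\wedge dA+O(\varepsilon^3).
\]
For one small $\varepsilon>0$ and all $u\in K$, the plane field $\xi_u=\ker\alpha_u$ is therefore a contact structure close to the fibration. It is isotopic to $\xi$ by Theorem \ref{hkm}. Every step of the construction is continuous in $u$ and commutes with $G$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (1) and (2)}

Fix $u_0\in\mathcal{S}$. For each $\gamma\in G$ choose a path $p_\gamma$ from $u_0$ to $\gamma u_0$. For each pair $\gamma,\gamma'$ choose a homotopy, relative to the endpoints, from $p_{\gamma\gamma'}$ to the concatenation of $p_\gamma$ and $\gamma p_{\gamma'}$. Let $K$ be the union of the $G$--translates of all these paths and homotopies, and apply Proposition \ref{family}. After an isotopy we may assume $\xi=\xi_{u_0}$.

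By Gray's theorem there is an isotopy $h^\gamma_s$, starting at the identity, with $(h^\gamma_s)_*\xi=\xi_{p_\gamma(s)}$. Define
\[
\rho(\gamma)=[(h^\gamma_1)^{-1}\circ\gamma]\in\pi_0\Cont(M,\xi).
\]
By Gray's theorem with parameters, this class depends neither on the choice of isotopy nor on the path within its homotopy class in $K$.

The concatenation of $p_\gamma$ and $\gamma p_{\gamma'}$ is covered by an isotopy ending at $\gamma h_1^{\gamma'}\gamma^{-1}h_1^\gamma$. Hence
\[
\rho(\gamma\gamma')=[(h_1^\gamma)^{-1}\gamma\,(h_1^{\gamma'})^{-1}\gamma']=\rho(\gamma)\rho(\gamma').
\]
The class $\rho(\gamma)$ is smoothly isotopic to $\gamma$, which is homotopic to the identity only when $\gamma=1$. This proves (1).

The fixed subbundle $E^{G_0}$ is a complex bundle whose rank is the genus of $\Sigma/G_0$. The group $G/G_0$ acts freely on the base, so $E^{G_0}$ descends to a complex bundle over a circle. If the genus is positive, there is therefore a $G$--invariant $u_0\in\mathcal{S}$. Taking constant paths, we find that $\rho$ is realized by $G$ itself. This proves (2). \qed

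\section{Invariant contact structures}\label{inv}

We now prove Theorem \ref{none}. Suppose $\eta$ is $H$--invariant, and choose its coorientation so that $\langle e(\eta),\Sigma\rangle=2-2g$. This number is nonzero and $H$ preserves the class of $\Sigma$, so $H$ preserves the coorientation of $\eta$. By Theorem \ref{hkm}, $\eta$ is universally tight.

\subsection{Convex levels}

Let $O=\Sigma/H$. It is a hyperbolic orbifold whose underlying space is a sphere, with $n$ cone points. Dividing the infinite cyclic cover of $M$ by $H$, we obtain a contact orbifold $X=O\times\R$ whose singular set consists of $n$ vertical \emph{axes}. The deck translation descends to a contactomorphism $\tau$ of $X$, which moves points upward and acts on $O$ by the map $\psi$ induced by $\phi$.

Every manifold cover of $X$ is tight, since it is covered by the universal cover of $M$. The complement of the axes is also tight, since an overtwisted disk there would lift to $\Sigma\times\R$. Isotopies of curves in $O$ will always avoid the cone points.

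At a point of $M$ with nontrivial stabilizer, $\eta$ is the plane of the rotation, because the coorientation is preserved. By the equivariant Darboux theorem, near such a point $\eta=\ker(dz+r^2d\vartheta)$ and the stabilizer rotates $\vartheta$. A \emph{level} is a suborbifold $S\subset X$ which is isotopic to $O\times\{0\}$, has the form $\{z=0\}$ near each cone point, and has convex preimage in $\Sigma\times\R$.

Levels exist. First flatten $O\times\{0\}$ near the cone points. Then perturb it away from them until the characteristic foliation is Morse--Smale, a condition which passes to the preimage. By averaging, the transverse contact vector field can be chosen $H$--invariant. Thus a level has a dividing set $\Gamma$, and $\Gamma$ misses the cone points. The cone points are elliptic singularities, and we perform all Legendrian realizations relative to small disks around them.

\begin{lemma}\label{shape}
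Each dividing curve of a level has at least two cone points on each side. Each component of $R_-$ is either an annulus without cone points, or a disk with exactly two cone points, both of order two.
\end{lemma}

\begin{proof}
A curve bounding a disk with at most one cone point would lift to a curve bounding a disk in the preimage of the level, which contradicts tightness. On the preimage, $\chi(R_+)+\chi(R_-)$ and $\chi(R_+)-\chi(R_-)$ both equal $2-2g$. So $\chi(R_-)=0$ there. No component is a disk, so every component is an annulus. The two orbifolds listed are the orientable quotients of an annulus.
\end{proof}

We call a component of the second kind a \emph{pillow}. A properly embedded arc in $R_\pm$ is \emph{essential} if it does not cut off a disk without cone points. An essential arc in $R_-$ either joins the two boundary curves of an annulus or separates the two cone points of a pillow.

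\subsection{An infinite sequence of bypasses}

\begin{lemma}\label{exists}
Every level has a bypass from above, disjoint from the axes, along an arc whose two segments are essential. Attaching it changes the isotopy class of the dividing set.
\end{lemma}

\begin{proof}
Let $S$ be a level and $\delta$ a component of its dividing set $\Gamma$. The preimage of $\delta$ in $\Sigma$ consists of essential curves. Since $\phi$ is pseudo-Anosov, the geometric intersection numbers of these curves with their images under $\phi^k$ tend to infinity \cite[Chapter 14]{FM}. Therefore the intersection number of $\delta$ with $\psi^k(\delta)$ also tends to infinity.

Choose $k$ so large that $\tau^k(S)$ lies above $S$ and this number is at least $4$. Take a vertical annulus, disjoint from the axes, from a curve $c\subset S$ to a curve $c'\subset\tau^k(S)$ isotopic to $\tau^k(\delta)$. Arrange that $c$ meets $\Gamma$ minimally and that $c'$ meets $\tau^k(\Gamma)$ in exactly two points.

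After Legendrian realization, $c$ has twisting number at most $-2$ and $c'$ has twisting number $-1$. By (B5) there is a bypass from above along a subarc of $c$. Both its segments are essential, because $c$ meets $\Gamma$ minimally. After the attachment, a curve isotopic to $c$ meets the dividing set in two fewer points, so the dividing set has changed.
\end{proof}

Applying the lemma repeatedly, we obtain levels $S_0,S_1,S_2,\dots$, where $S_{i+1}$ is obtained from $S_i$ by a bypass from above along an arc $\beta_i$. Suppose the negative segment of $\beta_i$ lies in the component $A$ of $R_-$. By (B1) and Lemma \ref{shape} there are three possibilities.

\begin{enumerate}
\item $A$ is an annulus and $\beta_i$ ends on another component of $R_-$. Then $A$ is cut into a disk and absorbed into that component, and the number of components of $R_-$ drops by one.

\item $A$ is an annulus and $\beta_i$ ends on $A$. Since $A$ separates $O$, the arc ends on the curve $b$ through which it passes. The cut annulus and the band form a new annulus. Its core can be isotoped into the side of $O\setminus A$ bounded by $b$, and it is not isotopic to the old core.

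\item $A$ is a pillow. It is cut into two disks with one cone point each. Neither disk can survive as a component, so the band joins them and forms a new pillow.
\end{enumerate}

In cases (2) and (3) we say that $A$ \emph{moves through} the dividing curve containing the middle point of $\beta_i$. The arc $\beta_i$ is then disjoint from all other components of $R_-$. Case (1) occurs only finitely many times, so after discarding finitely many levels we may assume that it never occurs. We can then follow each component of $R_-$ through the whole sequence.

When $A$ moves, both segments of the dual arc on $S_{i+1}$ are essential. The negative segment crosses the band, which lies along the core of the new annulus or between the two cone points of the new pillow. If the positive segment were inessential, then the move (B1) along the dual arc would either create a curve bounding a disk without cone points or leave the dividing set unchanged up to isotopy. Both are impossible, since this move restores the dividing set of $S_i$.

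We say that $A$ \emph{arrives through} the curve of $S_{i+1}$ through which the dual arc passes. In case (2), the description above also applies to the dual move. So the previous core lies on the side through which the annulus arrives.

\subsection{Exits}

Let $A$ be a component of $R_-$ on one of the levels, and let $b$ be a boundary curve of $A$. Let $\widehat O\to O$ be the cover corresponding to the infinite cyclic subgroup $\langle b\rangle$ of the orbifold fundamental group. It is an open annulus, and $\widehat X=\widehat O\times\R$ is a tight contact manifold. The levels lift to convex surfaces in $\widehat X$. These are noncompact, but every modification below which is not lifted from $X$ has compact support.

The curve $b$ has a homeomorphic lift $\widehat b$. It lies on the boundary of a compact annular component $\widehat A$ of the lifted negative region, and $\widehat A$ separates the lifted level. If $A$ is a pillow, then $\widehat A$ is its double cover. Let $R$ be the component of $R_+$ adjacent to $b$, and let $\widehat R$ be its lift adjacent to $\widehat b$.

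An \emph{exit} is an attaching arc on the lifted level whose negative segment joins the two boundary curves of $\widehat A$, whose middle point is on $\widehat b$, and whose terminal point is not on $\widehat A$. Up to isotopy an exit is determined by its positive segment, since its initial point can slide around $\widehat A$.

\begin{lemma}\label{lifts}
An attaching arc which passes through $b$ and has two essential segments lifts to an exit. Moreover, exits always exist.
\end{lemma}

\begin{proof}
Lift the arc so that its middle point lies on $\widehat b$. The lifted negative segment crosses $\widehat A$. The lifted positive segment can return to $\widehat b$ only if the positive segment $\sigma$ returns to $b$ and is homotopic into $b$.

Suppose $\sigma$ returns to $b$. It cuts the planar orbifold $R$ into two pieces $R_1$ and $R_2$. Then $\pi_1R=\pi_1R_1*\pi_1R_2$ injects into the orbifold fundamental group of $O$, and $b=b_1b_2$, where $b_j$ is the boundary loop of $R_j$ containing $\sigma$. Since $\sigma$ is essential, both $b_j$ are nontrivial. Hence $b_1\notin\langle b\rangle$, and $\sigma$ is not homotopic into $b$.

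Finally, $R$ either has another boundary curve or contains at least two cone points. In both cases it contains an essential arc starting on $b$.
\end{proof}

\begin{lemma}\label{exits}
If there is a bypass from below along one exit, then there is a bypass from below along every exit.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose $\kappa$ and $\kappa'$ are disjoint exits, and that there is a bypass from below along $\kappa$. Push the surface across it. By (B1), $\widehat A$ is cut open into a strip. The end of the strip on the left of $\kappa$ is attached to another component of the negative region, and the end on the right of $\kappa$ is free.

Starting at the free end and travelling around $\widehat A$, we reach $\kappa'$ from its left. So the negative segment of $\kappa'$ now cuts off a disk lying on its left. This disk misses the terminal point of $\kappa'$, which was not on $\widehat A$. By (B3) the new surface has a bypass from below along $\kappa'$. The new surface lies below the old one, and the layer between them is invariant near $\kappa'$. Hence the old surface also has a bypass from below along $\kappa'$.

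\textbf{Step 2.} It remains to join any two exits by a finite chain of exits in which consecutive members are disjoint. Let $\sigma$ and $\sigma'$ be their positive segments, in general position. If they are disjoint, we can choose the negative segments disjoint as well.

Otherwise, follow $\sigma$ from $\widehat b$ until just before it first meets $\sigma'$, and then run beside $\sigma'$ to its terminal point. This is the positive segment of an exit. It is disjoint from $\sigma'$ and meets $\sigma$ in fewer points than $\sigma'$ does. Induction on the number of intersections gives the chain.
\end{proof}

\subsection{Components cannot turn back}

\begin{prop}\label{noreturn}
If a component $A$ of $R_-$ arrives through $b$, then its next move is not through $b$.
\end{prop}

\begin{proof}
Suppose $A$ arrives through $b$ on $S_{i+1}$, and that it next moves at the step from $S_j$ to $S_{j+1}$, again through $b$. The component $A$ is unchanged on $S_{i+1},\dots,S_j$, so we can use the same cover $\widehat X$ for all of these levels. We claim that for $i<l\leq j$ the lift of $S_l$ has a bypass from below along an exit.

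For $l=i+1$ this follows from (B2) and Lemma \ref{lifts}, applied to the dual arc.

Assume the claim for some $l<j$. The arc $\beta_l$ is disjoint from $A$, and its lifts form a locally finite family of disjoint arcs. There is an exit $\kappa$ disjoint from all of them. To find one, start with any exit. If its positive segment meets a lift of $\beta_l$, stop just before the first intersection and run beside that lift until reaching the dividing set. The point reached lies on a lift of a component other than $A$, so the result is an exit.

By Lemma \ref{exits} there is a bypass from below along $\kappa$. The layer from the lift of $S_l$ to the lift of $S_{l+1}$ is invariant near $\kappa\cup\widehat A$. So on the lift of $S_{l+1}$ the arc $\kappa$ is still an exit, and it still has a bypass from below. This proves the claim.

By Lemma \ref{lifts}, the arc $\beta_j$ lifts to an exit, and there is a bypass from above along it. By the claim and Lemma \ref{exits}, there is also a bypass from below along it. Now (B4) contradicts the tightness of $\widehat X$.
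\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
A pillow has only one boundary curve, so by Proposition \ref{noreturn} it moves at most once.

Consider an annulus, with successive cores $\delta_0,\delta_1,\delta_2,\dots$. For $k\geq1$, let $D_k$ be the disk in $O$ bounded by $\delta_k$ on the side which does not contain $\delta_{k-1}$. The annulus arrives through the other side. By Proposition \ref{noreturn}, its next move takes it into $D_k$. Thus $D_{k+1}\subset D_k$ up to isotopy. Since $\delta_{k+1}$ is not isotopic to $\delta_k$, the disk $D_{k+1}$ contains fewer cone points than $D_k$. So the annulus moves at most $n$ times.

There are finitely many components, and one of them moves at each of the infinitely many steps. This is a contradiction.
\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
Suppose $\rho(G)$ is realized. By Lemma \ref{conj}, a diffeomorphism $h$ homotopic to the identity conjugates the realizing action to the given action of $G$. Then $h_*\xi$ is positive, tight and $G$--invariant, and it has the same Euler class as $\xi$. This contradicts Theorem \ref{none} with $H=G_0$.
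\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
In genus two, the monodromy can be chosen to commute with the hyperelliptic involution \cite{BH}. So this involution extends to an involution $\iota$ of $M$ which preserves every fiber, and the quotient of the fiber is a sphere. Apply Theorem \ref{main} to $G=\{1,\iota\}$.

If a contactomorphism $f$ of finite order represented $\rho(\iota)$, then $f^2$ would have finite order and be isotopic to the identity. Hence $f^2=1$, and $\rho(G)$ would be realized.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Choose nontrivial generators $x_1,\dots,x_k$ of $G$ with $k\geq3$, allowing repetitions. The sequence $x_1,x_1^{-1},\dots,x_k,x_k^{-1}$ defines a connected regular branched cover $\Sigma\to S^2$ with group $G$ and $2k$ branch points. By the Riemann--Hurwitz formula, $\Sigma$ has genus at least two.

Take a pure pseudo-Anosov mapping class of the sphere with these $2k$ marked points. The fundamental group of the punctured sphere has only finitely many homomorphisms to $G$. So some power of the mapping class lifts to a diffeomorphism $\phi$ of $\Sigma$ which commutes with $G$. The class of $\phi$ is pseudo-Anosov, and its mapping torus $M$ is hyperbolic by Thurston's theorem \cite{O}.

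The group $G$ acts on $M$ preserving every fiber, and $\Sigma/G$ is a sphere. Now apply Theorem \ref{main}. The tangent field of the fibration is $G$--invariant and is homotopic to $\xi$.
\end{proof}

\section{Remarks and questions}

If $g=2$ and the hyperelliptic involution is the only nontrivial orientation-preserving isometry of $M$, then $\Cont(M,\xi)$ is torsion-free, although $\pi_0\Cont(M,\xi)$ has torsion. Indeed, a nontrivial contactomorphism of finite order would be an involution homotopic to $\iota$, and Lemma \ref{conj} and Theorem \ref{none} exclude this.

The pseudo-Anosov hypothesis cannot be dropped from Theorem \ref{none}. Let $A\subset\Sigma$ be an essential annulus preserved by the hyperelliptic involution $\iota$. Then $\Sigma\times S^1$ has a tight $S^1$--invariant contact structure with negative region $A$ which is preserved by $\iota\times\mathrm{id}$, and its Euler class is extremal. The hypothesis enters our argument in Lemma \ref{exists}, and through the universal tightness provided by Theorem \ref{hkm}.

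Theorem \ref{main} concerns finite groups which preserve the cooriented fibration, and it does not compute $\pi_0\Cont(M,\xi)$. In all our counterexamples, some nontrivial element of the group has fixed points in $M$.

\begin{quest}
Does contact Nielsen realization fail for a group which acts freely on a closed hyperbolic 3--manifold?
\end{quest}

\begin{quest}
For the extremal tight contact structure on a hyperbolic surface bundle, is the map $\pi_0\Cont(M,\xi)\to\pi_0\mathrm{Diff}(M)$ injective?
\end{quest}

\end{document}
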